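\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Propagation of chaos without convexity]{Propagation of chaos on the line
for singular mean field interactions without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Systems of $N$ Brownian particles on $\R$ with a singular pair interaction of
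mean field type are studied at positive temperature. Berman and \"Onnheim showed
that a macroscopic limit exists when the potentials are quasi-convex. We remove
the convexity assumption, up to a sharp borderline at the origin. The force may be
the sum of a monotone repulsion with integrable potential and an arbitrary
measurable term of size $O(1/|x|)$. The initial measure is arbitrary if this term is
$o(1/|x|)$, and in general only its atoms are restricted. The limit is the unique
weak solution of the McKean--Vlasov equation. Counterexamples show that $1/|x|$
cannot be multiplied by any factor tending to infinity, and that some restriction
on the atoms is necessary. The proof uses an $L^2$ identity for distribution
functions in place of the theory of Wasserstein gradient flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be an even pair potential and $V$ an exterior potential on $\R$, with forces
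$F=-w'$ and $b=-V'$. We take $F$ odd, with $F(0)=0$. Consider the system
\begin{equation}\label{eq:sde}
dx_i=\frac1{N-1}\sum_{j\ne i}F(x_i-x_j)\,dt+b(x_i)\,dt+\sqrt{\frac2{\beta_N}}\,dB_i,
\qquad i=1,\dots,N,
\end{equation}
where the $B_i$ are independent Brownian motions and $\beta_N\to\beta$. One says that
it has a \emph{macroscopic limit} $\mu_t$ if the empirical measures
$\mu_N(t)=\frac1N\sum_i\delta_{x_i(t)}$ converge to a deterministic curve $\mu_t$.
For exchangeable particles this is propagation of chaos. The expected equation for
the limit is the McKean--Vlasov equation
\begin{equation}\label{eq:mv}
\partial_t\mu=\beta^{-1}\partial_x^2\mu-\partial_x\big((b+F*\mu)\mu\big).
\end{equation}

Berman and \"Onnheim \cite[Theorem 1.1]{BO} proved that a macroscopic limit exists
for every initial measure with finite second moment, provided that $w\in L^1_{loc}$
and that $w$ and $V$ are quasi-convex on $]0,\infty[$ and $\R$, respectively. In
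particular $w''$ and $V''$ have to be bounded from below. Their theorem covers all
$\beta\in]0,\infty]$, and they single out the stochastic setting as its main novelty.
Convexity is used throughout their proof, since the limit is constructed as a
contractive gradient flow on the Wasserstein space. Our aim is to determine how much
convexity is really needed when $\beta<\infty$.

\subsection{Statement of the main results}

We make the following assumptions, where $\chi\ge0$.
\begin{itemize}
\item[(W)] $F=f+h+p$, with $f,h,p$ odd Borel functions. On $]0,\infty[$ the function
$f$ is non-negative, non-increasing and zero beyond $1$, and
$\int_0^1rf(r)\,dr<\infty$. The function $p$ is Lipschitz, and
\[
|h(r)|\le\frac{\chi}{|r|}+C .
\]
\item[(V)] $V=V_0+V_1$, where $V_0:\R\to\R$ is $\lambda$-convex for some
$\lambda\in\R$ and $V_1$ is Lipschitz.
\item[(S)] $w(r)\ge\chi_0\log r-C$ on $]0,1]$, for some $\chi_0\in[0,2/\beta[$.
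\end{itemize}
No regularity, sign or monotonicity is required of $h$ or $V_1'$. The integrability of
$rf$ means that the potential of $f$ is in $L^1_{loc}$. Near the origin (W) holds as soon
as $w\in L^1_{loc}$ and
\[
w''(r)\ge-\chi/r^2 ,
\]
and a quasi-convex $w$ corresponds to $\chi=0$. The stability condition (S) holds
if $w$ is bounded from below near $0$, as is assumed in \cite{BO}. It also follows
from (W) if $\beta\chi<2$.

We write $\Pt$ for the space of probability measures on $\R$ with finite second moment,
endowed with the Wasserstein distance $W_2$, and we set
\[
m_*:=\frac1{2\beta\chi}\in\ ]0,\infty].
\]

\begin{thm}\label{thm:main}
Assume that $\beta_N\to\beta\in]0,\infty[$ and that {\rm(W), (V), (S)} hold. Let
$\mu_0\in\Pt$ be such that all its atoms have mass less than $m_*$.
\begin{enumerate}
\item Equation \eqref{eq:mv} has exactly one weak solution $(\mu_t)_{t\ge0}$ emanating
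from $\mu_0$.
\item If $\mu_N(0)\to\mu_0$ in $\Pt$ in probability, then for every $T<\infty$
\[
\sup_{t\le T}W_2(\mu_N(t),\mu_t)\to0\quad\text{in probability.}
\]
This holds for any solution of \eqref{eq:sde}, and for regularized systems whose
cut-off is removed at an arbitrary rate as $N\to\infty$.
\end{enumerate}
\end{thm}

Weak solutions and regularizations are defined in Section \ref{sub:solutions}. The
initial positions may be independent, deterministic or arbitrarily correlated, and
their energy may be infinite. The condition on $\mu_0$ is empty when $\beta\chi<1/2$,
in particular when $h(r)=o(1/|r|)$ at the origin. For non-atomic $\mu_0$ every value
of $\chi$ is allowed.

It is natural to hope that, in the presence of noise, the theorem of \cite{BO} holds
for every non-negative $w\in L^1_{loc}$. This is false, and the order $1/|r|$ in (W)
is the exact borderline.

\begin{thm}\label{thm:sharp}
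Let $V(x)=x^2/2$ and $\beta_N=\beta<\infty$. In each of the following statements $w$
is even, non-negative, integrable, supported in $[-1,1]$ and locally Lipschitz away from
$0$. The system \eqref{eq:sde} is taken with any sufficiently fine cut-off.
\begin{enumerate}
\item Let $\chi(r)$ be any positive function tending to $\infty$ as $r\to0$. There are
a potential $w$ with $|w'(r)|\le\chi(r)/r$ for $r>0$, and initial data such that
$\mu_N(0)$ converges in probability to the uniform measure on an interval, while
$\mu_N(1)$ does not converge in law in $\Pt$.
\item There are a potential $w$ with $|w'(r)|\le16/(\beta r)$ for $r>0$, and initial
data such that $\mu_N(t)\to\delta_0$ in probability for every $t\ge0$. The constant
curve $\delta_0$ is not a weak solution of \eqref{eq:mv}.
\end{enumerate}
\end{thm}

The mechanism behind Theorem \ref{thm:main} is the following. Let $z$ be the
difference of the distribution functions of two solutions, and let $\bar\mu$ be the
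average of these solutions. If $V=0$ and $w$ is smooth with compact support, then
\begin{equation}\label{eq:key}
\frac{d}{dt}\,\frac12\int z^2\,dx=-\frac1\beta\int (z')^2\,dx
-\frac12\iint w''(y-x)\big(z(y)-z(x)\big)^2\,dy\,\bar\mu(dx).
\end{equation}
For fixed $x$, the right-hand side involves the quadratic form of the Schr\"odinger
operator $-\frac2\beta\frac{d^2}{dr^2}+w''(r)$ with a Dirichlet condition at $r=0$.
It is thus enough that this operator, rather than the function $w''$, be bounded from
below. The positive part of $w''$ is harmless, however singular it is, and Hardy's
inequality controls a negative part of size $r^{-2}$.

Let us also say what is not proved. We obtain no rate of convergence. We do not know
the best constant $c$ for which atoms of mass less than $c/(\beta\chi)$ can be
allowed; by the two theorems it lies in $[1/2,16]$. Assumption (W) restricts $F$ to
linear growth at infinity, whereas \cite{BO} allows faster growth for convex $w$.
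Finally, Theorem \ref{thm:main} has no analogue at $\beta=\infty$. Indeed, if $w=0$ and
$V=-\min(|x|,1)^{3/2}$, then noiseless particles started at $1/N$ and at $-1/N$
have different limits.

\subsection{Comparison with previous results in the singular setting}

\subsubsection{Dimension one}
For the repulsive logarithm, convergence goes back to Rogers--Shi \cite{RS} and
C\'epa--L\'epingle \cite{CL}. Uniqueness of weak solutions was extended by Fontbona
\cite{Fo} to a class of analytic $V$. It is pointed out in \cite[Section 5]{BO} that
uniqueness seems to be open for smooth $\lambda$-convex $V$, even for the logarithm.
Theorem \ref{thm:main} settles this for $\beta<\infty$.

Guillin, Le Bris and Monmarch\'e \cite{GLM} made the theorem of \cite{BO} quantitative
and uniform in time, for repulsive power laws with quadratic $V$ and vanishing noise.
Their proof also rests on the convexity of the energy of ordered particles. From
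their paper we borrow the idea of controlling the repulsion by the growth of
$\sum_{i,j}|x_i-x_j|$. Passing to distribution functions is classical. For logarithmic
and Riesz kernels it leads to the comparison principles of \cite{BKM,BDLL}, which again
use the sign of $w''$.

\subsubsection{Arbitrary dimension}
The relative entropy and modulated energy methods \cite{JW,Se,BJW,BJW2,CRS,CRS2,DGR}
give rates of convergence for logarithmic and Riesz interactions. They compare the
particles with a regular solution of the limiting equation. Beyond the logarithmic
singularity they also use Fourier positivity and smoothness of the kernel away from
the origin. For noiseless systems Nguyen and Serfaty \cite{NS} dispense with
positivity, assuming derivative bounds on the force, a regular solution and
well-prepared data. Merely measurable forces are treated in \cite{To,HRZ,CRT} under
subcritical integrability conditions, which on the line exclude $1/|x|$. Applying
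It\^o's formula to pair functionals in order to control a logarithmic attraction is
familiar from the Keller--Segel model \cite{FJ}.

To our knowledge no previous result allows a strongly singular repulsion together with
a non-convex perturbation of critical size, or with a merely bounded one, starting from
measure initial data.

\subsection{Outline}
Section \ref{sec:prel} contains the definitions and some elementary inequalities.
Uniqueness is proved in Section \ref{sec:unique}, and the proof of Theorem
\ref{thm:main} is completed in Section \ref{sec:limit}. Section \ref{sec:appl} treats
power laws, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
For a probability measure $\mu$ on $\R$ we write $\langle\phi,\mu\rangle=\int\phi\,d\mu$,
$\mu^2=\mu(dx)\mu(dy)$, and
\[
M(\mu)=\langle x^2,\mu\rangle,\qquad \m_r(\mu)=\sup_{a\in\R}\mu([a-r,a+r]).
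\]
The closed interval with end points $x,y$ is denoted by $[x,y]$, whatever their order.
We write $H(\rho)=\int\rho\log\rho$ for the entropy and $\|\cdot\|_q$ for the norm of
$L^q(\R)$. According to (V) we have $b=b_0+b_1$, where $b_0(x)+\lambda x$ is
non-increasing and $b_1$ is bounded. In particular $\sgn(x)b(x)\le C(1+|x|)$.

By weak compactness, if all the atoms along a weakly continuous curve
$(\mu_t)_{t\le T}$ have mass less than $m_*$, then $\sup_t\m_r(\mu_t)<m_*$ for some $r>0$.

\subsection{The particle system and weak solutions}\label{sub:solutions}

\begin{defn}\label{def:adm}
An \emph{admissible system} is a sequence of weak solutions of \eqref{eq:sde}, with
almost surely locally integrable drift, in which $F$ and $b$ are replaced by
\[
F_N=f_N+h_N+p,\qquad b_N=b_0+b_{1,N}.
\]
Here $f_N,h_N$ are odd, $0\le f_N\le f$ on $]0,\infty[$, $|h_N(r)|\le\chi/|r|+C$ and
$|b_{1,N}|\le C$, with $C$ independent of $N$. Moreover $f_N,h_N,b_{1,N}$ converge almost
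everywhere to $f,h,b_1$.
\end{defn}

Theorem \ref{thm:main}(2) will be proved for all admissible systems. One may take
$F_N=F$ whenever \eqref{eq:sde} has a solution. One may always cut off $f+h$ on
$\{|r|<\eps_N\}$, with $\eps_N\to0$ arbitrary, and a solution then exists by Girsanov's
theorem. If, as in \cite{BO}, the singular system is defined by removing the cut-off at
fixed $N$, then a diagonal argument gives $\mu_N(t)\to\mu_t$ for that system too.

\begin{defn}
A \emph{weak solution} of \eqref{eq:mv} on $[0,T]$ is a weakly continuous curve of
probability measures with bounded second moments such that
\begin{equation}\label{eq:integr}
\int_0^T\Big(\iint|x-y|f(|x-y|)\,\mu_t^2+\langle(1+|x|)|b|,\mu_t\rangle\Big)dt<\infty
\end{equation}
and, for all $\phi\in C^2_c(\R)$, in the time-integrated sense,
\begin{equation}\label{eq:weak}
\frac d{dt}\langle\phi,\mu_t\rangle=\langle\beta^{-1}\phi''+b\phi',\mu_t\rangle
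+\frac12\iint F(x-y)\big(\phi'(x)-\phi'(y)\big)\,\mu_t^2 .
\end{equation}
\end{defn}

No density is assumed. By dominated convergence, \eqref{eq:weak} extends to all
$\phi\in C^2$ with $\phi'$ and $\phi''$ bounded. For an admissible system, It\^o's formula gives
\eqref{eq:weak} for $\mu_N$, with the data $\beta_N,b_N,c_NF_N$, where $c_N=N/(N-1)$.
There is then an additional martingale, with quadratic variation
$\frac2{\beta_NN}\int\langle(\phi')^2,\mu_N\rangle dt$.

\subsection{Pair functionals}
Let $\psi$ be even, with $\psi(0)=0$, $\psi'$ bounded, and $\psi''$ bounded and Lipschitz.
Set $\Psi(\mu)=\iint\psi(x-y)\mu^2$ and $G=\psi'*\mu$. Along a weak solution,
\begin{equation}\label{eq:virial}
\frac{d\Psi}{dt}=\frac2\beta\iint\psi''(x-y)\,\mu^2
+\iint F(x-y)\big(G(x)-G(y)\big)\mu^2+2\langle bG,\mu\rangle .
\end{equation}
To see this, write
$\Psi(\mu_t)-\Psi(\mu_s)=\langle\psi*(\mu_t+\mu_s),\mu_t-\mu_s\rangle$ and sum over fine
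partitions, using that $\psi'*\mu_t$ and $\psi''*\mu_t$ are continuous in $t$ for the
uniform norm. For an admissible system \eqref{eq:virial} holds up to a martingale, with the data
$\beta_N,b_N,c_NF_N$, and with the terms $i=j$ omitted from the first integral. If $\psi$
is convex, then $G$ is non-decreasing, so \emph{the contribution of $f$, or of $f_N$, is
non-negative}.

We will mostly take $\psi''=k_\eps$, where $k_\eps(x)=e^{-|x|/\eps}/(2\eps)$. We then
write $G_\eps$ for $G$, so that $G_\eps'=k_\eps*\mu$ and $|G_\eps|\le1/2$. Set
\begin{gather*}
Q_\eps(\mu)=\iint k_\eps(x-y)\,\mu^2=\frac1{2\pi}\int\frac{|\hat\mu(\xi)|^2}{1+\eps^2\xi^2}\,d\xi,\\
A_\eps^\delta(\mu)=\iint_{0<|x-y|\le\delta}\frac{G_\eps(x)-G_\eps(y)}{x-y}\,\mu^2 .
\end{gather*}
As $\eps$ decreases to $0$, $Q_\eps(\mu)$ increases to $\|\mu\|_2^2\in[0,\infty]$.

\begin{lem}\label{lem:static}
For every probability measure $\mu$ the following hold.
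\begin{enumerate}
\item[(a)] $A_\eps^\delta(\mu)\le2\iint k_\eps(x-y)\,\mu([x-2\delta,x+2\delta])\,\mu^2+k_\eps(\delta)$.
\item[(b)] $G_\eps(y)-G_\eps(x)\ge\frac14\mu([x,y])\min(1,(y-x)/\eps)$ for $x<y$.
\item[(c)] $G_\eps(y)-G_\eps(x)\le4\,(G_\delta(y)-G_\delta(x))$ for $\eps\le\delta\le y-x$.
\item[(d)] $\mu^2(\{|x-y|\le2\eps\})\le2e^2\eps\,Q_\eps(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The difference quotient of $G_\eps$ equals
$\int_0^1(k_\eps*\mu)(x+\theta(y-x))\,d\theta$. Fix $x$, and let $\nu_x$ be the restriction
of $\mu$ to $[x-2\delta,x+2\delta]$. For $|y-x|\le\delta$, the measure $\mu-\nu_x$ contributes
at most $k_\eps(\delta)$. By the Cauchy--Schwarz inequality on the Fourier side,
\begin{align*}
\iint k_\eps\big(x+\theta(y-x)-y'\big)\nu_x(dy)\nu_x(dy')
&\le\big(\theta^{-1}Q_{\eps/\theta}(\nu_x)\,Q_\eps(\nu_x)\big)^{1/2}\\
&\le\theta^{-1/2}Q_\eps(\nu_x).
\end{align*}
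Now integrate in $\theta$ and against $\mu(dx)$, and use Fubini's theorem.

It suffices to check (b) and (c) for $\mu=\delta_a$. If $a\in[x,y]$, then
$G_\eps(y)-G_\eps(x)$ lies between $\frac12(1-e^{-(y-x)/\eps})$ and $1$. If $a$ is at
distance $d>0$ from $[x,y]$, then it equals $\frac12e^{-d/\eps}(1-e^{-(y-x)/\eps})$. Both
claims follow, and (d) is immediate.
\end{proof}

\section{A general uniqueness result}\label{sec:unique}

In this section we assume only (W) and (V).

\subsection{Regularity of weak solutions}

\begin{prop}\label{prop:reg}
Let $\mu_t$ be a weak solution on $[0,T]$ with $\m_r(\mu_t)\le m<m_*$ for all $t$. Then
$\mu\in L^2([0,T]\times\R)$ and
\begin{equation}\label{eq:cubic}
\int_0^T\!\!\iint f(|x-y|)\,\mu_t([x,y])\,\mu_t^2\,dt<\infty .
\end{equation}
\end{prop}

\begin{proof}
Use \eqref{eq:virial} with $\psi''=k_\eps$. Since $0\le\psi\le|x|/2$, the functional
$\Psi$ is bounded uniformly in $\eps$ and $t$. The same holds for the time integrals of
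the terms coming from $b$ and $p$. By Lemma \ref{lem:static}(a), the term coming from $h$
is at least $-\chi A_\eps^{r/2}-C\ge-2\chi mQ_\eps-C$. Hence
\[
\int_0^T\Big[\Big(\frac2\beta-2\chi m\Big)Q_\eps(\mu_t)
+\iint f(x-y)\big(G_\eps(x)-G_\eps(y)\big)\mu_t^2\Big]dt\le C .
\]
Let $\eps\to0$, and use Lemma \ref{lem:static}(b) and Fatou's lemma.
\end{proof}

\subsection{Stability of distribution functions}
Set $\sigma(x)=(1+x^2)^{1/2}$.

\begin{thm}\label{thm:stab}
Let $\mu^{(1)},\mu^{(2)}$ be two weak solutions as in Proposition \ref{prop:reg}, and set
$z_t(x)=(\mu^{(1)}_t-\mu^{(2)}_t)(]-\infty,x])$. Then there is $\Lambda\in L^1(0,T)$
such that
\[
\|\sigma z_t\|_2^2\le\|\sigma z_0\|_2^2\,\exp\Big(C\int_0^t(1+\Lambda)\,ds\Big).
\]
\end{thm}

\begin{proof}
Let $\bar\mu=(\mu^{(1)}+\mu^{(2)})/2$. Chebyshev's inequality gives $\sigma^2|z|\le C$.
Moreover $|z'|\le2\bar\mu$, and $\bar\mu\in L^2([0,T]\times\R)$.

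\emph{Step 1: cubic sums.} Let $\pi$ be the positive measure on $]0,1]$ with
$f(r)=\pi([r,1])$ for almost every $r>0$. Then $\int\ell^2\pi(d\ell)<\infty$. Set
\[
S_\ell(\mu)=\sum_{j\in\mathbb Z}\mu([j\ell,(j+1)\ell[)^3,\qquad
\Lambda(t)=\int S_\ell(\bar\mu_t)\,\pi(d\ell).
\]
If $\mu$ has no atoms, then $\iint_{0<y-x\le\ell}\mu([x,y])\mu^2\ge S_\ell(\mu)/6$. Since
$S_\ell$ is convex, \eqref{eq:cubic} shows that $\Lambda\in L^1(0,T)$.

A translation multiplies $S_\ell$ by at most $8$. Hence, if $\nu$ is the convolution of
$\bar\mu$ with any probability measure, H\"older's inequality gives
\begin{equation}\label{eq:dom}
\begin{split}
\iint_{0<y-x\le\ell}\nu([x,y])\,\bar\mu^2&\le\int\bar\mu([a-\ell,a+\ell])^2\,\nu(da)\\
&\le9S_\ell(\nu)^{1/3}S_\ell(\bar\mu)^{2/3}\le18S_\ell(\bar\mu).
\end{split}
\end{equation}
Next set $\kappa(r)=rf(r)$. Then $\kappa\in L^1$ and
$0\le\kappa\le\int\ell\,1_{[-\ell,\ell]}\,\pi(d\ell)$ almost everywhere. Since
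$\|1_{[-\ell,\ell]}*\bar\mu\|_3^3\le27\ell S_\ell(\bar\mu)$, we obtain
\begin{equation}\label{eq:kappa}
\|\kappa*\bar\mu\|_3\le3\int\ell^{4/3}S_\ell(\bar\mu)^{1/3}\pi(d\ell)\le C\Lambda^{1/3}.
\end{equation}

\emph{Step 2: the energy identity.} Fix $R>1$, and set $\omega=\min(\sigma,R)^2$ and
$\varphi=\omega z$. We claim that, in the time-integrated sense,
\begin{equation}\label{eq:energy}
\frac d{dt}\,\frac12\int\omega z^2=-\frac1\beta\int z'\varphi'-\int b\,\varphi z'
-\int I_x(F)\,\bar\mu(dx),
\end{equation}
where
\[
I_x(F)=\int F(y-x)\big(\varphi(y)-\varphi(x)\big)z'(y)\,dy .
\]
Let $\eta_\eps$ be an even mollifier with compact support, and set $z_\eps=\eta_\eps*z$ and
$\varphi_\eps=\eta_\eps*(\omega z_\eps)$. For each $x$, equation \eqref{eq:weak} gives
$\partial_tz_\eps(x)$. Multiply by $\omega z_\eps$ and integrate in $x$. This amounts to using
\eqref{eq:weak} with $\phi'=-\varphi_\eps$. Against a symmetric kernel,
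$(\mu^{(1)})^2-(\mu^{(2)})^2$ acts as $2\bar\mu(dx)z'(y)dy$. We thus get \eqref{eq:energy} with
$z_\eps$ on the left and $\varphi_\eps$ in place of $\varphi$ on the right.

As $\eps\to0$ we have $\varphi_\eps\to\varphi$ boundedly, and uniformly in $x$ for almost every
$t$. Moreover $\varphi_\eps'\to\varphi'$ in $L^2([0,T]\times\R)$. This takes care of the terms with
$\beta^{-1}$, $b$ and $p$. It also takes care of $h$, since Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_{|y-x|\le\delta}\frac{(u(y)-u(x))^2}{(y-x)^2}\,dy\le4\int_{|y-x|\le\delta}u'(y)^2\,dy
\qquad(0<\delta\le\infty)
\end{equation}
implies $\iint\frac{|u(x)-u(y)|}{|x-y|}\bar\mu^2\le2\|u'\|_2\|\bar\mu\|_2$.

For the term with $f$, write $f(r)=\int\sgn(r)1_{|r|\le\ell}\,\pi(d\ell)$. For fixed $\ell$ and
almost every $t$ the corresponding integral converges. Furthermore
\[
|\varphi_\eps(y)-\varphi_\eps(x)|\le C_R\big(|y-x|+(\eta_\eps*\eta_\eps*\bar\mu)([x,y])\big).
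\]
By \eqref{eq:dom} and the bound
$\iint\kappa(x-y)\bar\mu^2\le\|\kappa\|_1\|\bar\mu\|_2^2$, dominated convergence applies with
respect to $\pi(d\ell)\,dt$. This proves \eqref{eq:energy}, and shows that its integrals
converge absolutely.

\emph{Step 3: estimates.} Constants are now independent of $R$. Choose
$\delta\le\min(r,1)$ so small that $c:=\beta^{-1}-2\chi m(1+\delta)^2>0$. Write $h=h^0+h^1$,
where $|h^0(s)|\le\chi1_{|s|\le\delta}/|s|$ and $h^1$ is bounded. In $I_x(f+h^0)$ we decompose
\[
\varphi(y)-\varphi(x)=\omega(x)\big(z(y)-z(x)\big)+\big(\omega(y)-\omega(x)\big)z(y).
\]
The first term contributes to $I_x(f)$ the quantity
\[
\frac{\omega(x)}2\int\Big[\big(z(x+\ell)-z(x)\big)^2+\big(z(x-\ell)-z(x)\big)^2\Big]\pi(d\ell)\ \ge0 .
\]
By \eqref{eq:hardy}, its contribution to $I_x(h^0)$ is at most
$2\chi\,\omega(x)\int_{|y-x|\le\delta}(z')^2$ in absolute value. Here
$\omega(x)\le(1+\delta)^2\omega(y)$, so the integral of this against $\bar\mu$ is at most
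$2\chi m(1+\delta)^2\int\omega(z')^2$.

For the second term we use $|\omega(y)-\omega(x)|\le C\sigma(y)|y-x|$ for $|y-x|\le1$. By
\eqref{eq:kappa}, its total contribution is at most
\[
C\int\sigma|z||z'|\,(1+\kappa*\bar\mu)\le C\int\sigma|z||z'|+C\Lambda^{1/3}\|\sigma z\|_6\|z'\|_2 .
\]
For the bounded part we have
\[
|I_x(h^1)|\le C\int\sigma^2|z||z'|+C\sigma(x)\|\sigma z\|_\infty\|z'\|_1 .
\]
For the Lipschitz part, integration by parts and $\|z\|_1\le C\|\sigma z\|_2$ give
\begin{align*}
|I_x(p)|&=\Big|-\frac12\int\big(p(y-x)\omega(y)\big)'z^2\,dy+\varphi(x)\int p'(y-x)z\,dy\Big|\\
&\le C\sigma(x)\big(\|\sigma z\|_2^2+\|\sigma z\|_\infty\|\sigma z\|_2\big).
\end{align*}
Note that $\langle\sigma,\bar\mu\rangle\le C$. The terms $\int b_1\varphi z'$ and
$\int\omega'zz'$ are at most $C\int\sigma^2|z||z'|$. Finally,
\[
-\int b_0\,\omega zz'=\frac12\int z^2\,d(b_0\omega)\le C\|\sigma z\|_2^2 ,
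\]
because $db_0\le C\,dx$ and $b_0\omega'\le C\sigma^2$. There are no boundary terms: $b_0$ is
monotone up to a linear function and is $\bar\mu$-integrable, so $b_0z\to0$ at infinity.

Altogether,
\begin{equation}\label{eq:pre}
\frac12\int\omega z_t^2+c\int_0^t\!\!\int\omega(z')^2\le\frac12\|\sigma z_0\|_2^2+C\int_0^t\mathcal R\,ds,
\end{equation}
where
\[
\mathcal R=\|\sigma z\|_2^2+\|\sigma z\|_\infty\big(\|\sigma z\|_2+\|z'\|_1\big)
+\int\sigma^2|z||z'|+\Lambda^{1/3}\|\sigma z\|_6\|z'\|_2 .
\]

\emph{Step 4: conclusion.} Since $\sigma^2|z|\le C$ and $\|z'\|_1\le2$, the function
$\mathcal R$ is integrable in time. Letting $R\to\infty$, we get \eqref{eq:pre} with
$\omega=\sigma^2$, and all its terms are finite. Put $X=\|\sigma z\|_2$ and
$Y=X+\|\sigma z'\|_2$. Then $\|z'\|_1\le CY$, $\|\sigma z\|_\infty^2\le2XY$ and
$\|\sigma z\|_6\le CX^{2/3}Y^{1/3}$. Hence, for any $\eta>0$,
\[
\mathcal R\le C\big(X^{1/2}Y^{3/2}+\Lambda^{1/3}X^{2/3}Y^{4/3}\big)\le\eta Y^2+C_\eta(1+\Lambda)X^2 .
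\]
Choose $\eta$ small and apply Gr\"onwall's lemma.
\end{proof}

\begin{cor}\label{cor:unique}
If a weak solution on $[0,T]$ has only atoms of mass less than $m_*$, then it is the only weak
solution with its initial value.
\end{cor}

\begin{proof}
Let $t_1$ be the largest time up to which a second solution agrees with the given one.
If $t_1<T$, then by continuity both solutions satisfy the hypothesis of Proposition
\ref{prop:reg} on a short interval starting at $t_1$. They agree there by Theorem
\ref{thm:stab}, a contradiction.
\end{proof}

\section{The many particle limit}\label{sec:limit}

\subsection{Setup}
Consider an admissible system with $\mu_N(0)\to\mu_0$ in probability in $\Pt$. Fix
$r\in]0,1]$ and a Lipschitz function $\zeta$ with $1_{[-r,r]}\le\zeta\le1_{[-2r,2r]}$. The functional
$\m(\mu)=\sup_a\langle\zeta(\cdot-a),\mu\rangle$ is continuous on $\Pt$, and
$\m_r\le\m\le\m_{2r}$. Fix $T$, $L$ and $m<m_*$ such that $M(\mu_0)<L$ and
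$\m(\mu_0)<m$, and set
\[
\tau_N=T\wedge\inf\{t:\ \m(\mu_N(t))\ge m\ \text{ or }\ M(\mu_N(t))\ge L\}.
\]
Constants may depend on $r,T,L,m$, and $N$ is always taken large enough.

\subsection{A priori estimates}
Set $w_0(s)=\int_s^1f$, which is non-increasing and integrable on $]0,1]$, and
\[
R_N=\iint f_N(|x-y|)\,\mu_N([x,y])\min(1,N^2|x-y|)\,\mu_N^2 .
\]

\begin{lem}\label{lem:near}
For every configuration, every Borel set $S$, $\delta\in]0,1]$ and $\theta\in[1/N,1]$,
\[
\iint_{x\in S,\ |x-y|\le\delta}|x-y|f_N(|x-y|)\,\mu_N^2
\le\theta R_N+\frac8\theta\,\mu_N(S)\int_0^\delta w_0 .
\]
\end{lem}

\begin{proof}
Label the particles in increasing order, and consider a pair $i\ne j$ with
$0<s=|x_i-x_j|\le\delta$. Note that $\mu_N([x_i,x_j])\ge|i-j|/N\ge1/N$. If
$s\le\theta|i-j|/N$, then
\[
s\le\theta\,\mu_N([x_i,x_j])\min(1,N^2s),
\]
as one sees by treating the cases $N^2s\ge1$ and $N^2s<1$ separately. These pairs contribute at
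most $\theta R_N$. For the other pairs, $|i-j|<\delta N/\theta$ and
\[
sf_N(s)\le2w_0(s/2)\le2w_0\big(\theta|i-j|/2N\big).
\]
For fixed $i$, the sum of these terms over $j$ is at most $(8N/\theta)\int_0^\delta w_0$.
\end{proof}

\begin{prop}\label{prop:apriori}
$\displaystyle\E\int_0^{\tau_N}\Big(Q_{1/N}(\mu_N)+R_N+\langle(1+|x|)|b_N|,\mu_N\rangle\Big)dt\le C$.
\end{prop}

\begin{proof}
Put $B=\E\int_0^{\tau_N}\langle|b_N|,\mu_N\rangle dt$. It is finite, since
$|x_i|\le\sqrt{NL}$ before $\tau_N$. Let $P_\eps=Q_\eps(\mu_N)-k_\eps(0)/N\ge0$ be the
off-diagonal part of $Q_\eps$. The particle form of \eqref{eq:virial} gives
\begin{multline}\label{eq:virN}
\E\int_0^{\tau_N}\Big[\frac2{\beta_N}P_\eps+\iint f_N(x-y)\big(G_\eps(x)-G_\eps(y)\big)\mu_N^2\Big]dt\\
\le C(1+B)+c_N\chi\,\E\int_0^{\tau_N}A_\eps^{r/2}\,dt .
\end{multline}
We use this at two scales. Note that $2/\beta_N-2c_N\chi m$ is bounded from below by a
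positive constant.

First let $\eps=\delta:=1/N$. Lemma \ref{lem:static}(a) gives
$A_\delta^{r/2}\le2mQ_\delta+C\le2mP_\delta+C$. Hence
$\E\int_0^{\tau_N}Q_\delta\,dt\le C(1+B)$.

Next let $\eps=N^{-2}$. By Lemma \ref{lem:static}(c),
$A_\eps^{r/2}\le A_\eps^\delta+4A_\delta^{r/2}$. Apply Lemma \ref{lem:static}(a) to
$A_\eps^\delta$, separating the diagonal terms, and then use Lemma \ref{lem:static}(d):
\[
A_\eps^\delta\le2mP_\eps+N\mu_N^2(\{|x-y|\le2\delta\})+k_\eps(\delta)\le2mP_\eps+2e^2Q_\delta+C .
\]
Thus $A_\eps^{r/2}\le2mP_\eps+C(1+Q_\delta)$. Now \eqref{eq:virN} and Lemma
\ref{lem:static}(b) give $\E\int_0^{\tau_N}R_N\,dt\le C(1+B)$.

It remains to bound $B$. The drift of $M(\mu_N)$ is
\[
\frac2{\beta_N}+c_N\iint(x-y)F_N(x-y)\,\mu_N^2+2\langle xb_N,\mu_N\rangle ,
\]
and $xb_N\le C(1+x^2)-|x||b_N|$. Together with Lemma \ref{lem:near} for $\theta=\delta=1$,
this yields $\E\int_0^{\tau_N}\langle|x||b_N|,\mu_N\rangle dt\le C(1+B)$. Since
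$|b_N|\le\eta|x||b_N|+C_\eta$ for every $\eta>0$, we conclude that $B\le C$.
\end{proof}

The next estimate allows the forces to be merely measurable.

\begin{lem}\label{lem:occ}
For every open set $A\subset\R$ of Lebesgue measure $|A|\le1$,
\[
\limsup_{N\to\infty}\E\int_0^{\tau_N}\Big(\mu_N(A)+\mu_N^2(\{x-y\in A\})\Big)dt\le C|A|^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $A$ is symmetric. Use \eqref{eq:virial} with $\psi''$ even, Lipschitz and
compactly supported, and $0\le\psi''\le1_A$. Then $G$ is non-decreasing and $1$-Lipschitz, and
$|G|\le|A|$. The term with $f_N$ is non-negative. By Proposition \ref{prop:apriori}, the
increment of $\Psi$ and the terms with $b_N$ and $p$ contribute $O(|A|)$. Moreover, with
$\eps=|A|^{1/2}$,
\[
|h_N(x-y)||G(x)-G(y)|\le\chi1_{|x-y|\le\eps}+C\eps .
\]
For $N\ge1/\eps$ we have $Q_\eps\le Q_{1/N}$. So this term contributes $O(\eps)$, by Lemma
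\ref{lem:static}(d) and Proposition \ref{prop:apriori}. It follows that
\[
\E\int_0^{\tau_N}\iint\psi''(x-y)\mu_N^2\,dt\le C\eps+T/N ,
\]
and we let $\psi''$ increase to $1_A$. The bound for $\mu_N(A)$ is obtained in the same way from
It\^o's formula for $\langle\psi,\mu_N\rangle$, with $\psi'$ in the role of $G$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop:tight}
The pairs $(\mu_N(\cdot\wedge\tau_N),\tau_N)$ are tight in $C([0,T];\Pt)\times[0,T]$. For any
limit point $(\nu,\tau)$, almost surely, $\nu$ is a weak solution on $[0,\tau]$ with
$\nu_0=\mu_0$ and $\m(\nu_t)\le m$. If $\tau<T$, then $\m(\nu_\tau)\ge m$ or $M(\nu_\tau)\ge L$.
\end{prop}

\begin{proof}
\emph{Step 1: equicontinuity.} Let $\phi\in C_c^2$ and $\theta\in]0,1]$. By Lemma
\ref{lem:near}, the drift of $\langle\phi,\mu_N\rangle$ before $\tau_N$ is at most
$C_\phi(\theta R_N+1/\theta)$ in absolute value. The martingale part has quadratic variation
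$O(1/N)$. Since $\theta$ is arbitrary, Proposition \ref{prop:apriori} gives asymptotic
equicontinuity in probability.

\emph{Step 2: tails.} Define $\Phi$ by $\Phi''(u)=2\min(u_+,1)$ and $\Phi=0$ on
$]-\infty,0]$. Then $(u-1)_+^2\le\Phi(u)\le u_+^2$ and $u\Phi'(u)\le3\Phi(u)$. Before $\tau_N$,
the outward drift of a particle at $x$ that is due to $b_N$, $p$ and $h_N1_{|r|>1}$ is at most
$C_1(1+|x|)$. Let $\varrho$ solve $\varrho'=C_1(1+\varrho)$ with $\varrho(0)=a\ge1$, and set
\[
Z_t=\langle\Phi(|x|-\varrho(t)),\mu_N(t)\rangle .
\]
These forces and the motion of $\varrho$ contribute at most $3C_1Z$ to the drift of $Z$. The
diffusion and the remaining forces only involve particles, or pairs, with a member in
$S=\{|x|>a\}$, and $\mu_N(S)\le L/a^2$. By Lemma \ref{lem:near} with $\theta=1/a$, they contribute
at most $C(R_N+1)/a$. The martingale part again has quadratic variation $O(1/N)$. Gr\"onwall's
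lemma gives
\[
\sup_{t\le\tau_N}Z_t\le C\Big(\langle(|x|-a)_+^2,\mu_N(0)\rangle+\frac1a\int_0^{\tau_N}(R_N+1)\,dt\Big)+o(1),
\]
where $o(1)\to0$ in probability. Thus
$\sup_{t\le\tau_N}\langle x^21_{|x|>K},\mu_N(t)\rangle\to0$ in probability, when $N\to\infty$ and
then $K\to\infty$. Together with Step 1 this proves tightness.

\emph{Step 3: identification.} By Skorokhod's theorem we may assume almost sure convergence
along a subsequence. The assertions on $\nu_0$, $\m$ and $M$ follow by continuity. By lower
semicontinuity, the bound of Lemma \ref{lem:occ} also holds for $(\nu,\tau)$.

Let $q_N$ be uniformly bounded Borel functions converging almost everywhere to $q$, and let
$\Theta\in C_b(\R^2)$. We claim that, in $L^1(\PP)$,
\begin{equation}\label{eq:pass}
\int_0^{t\wedge\tau_N}\!\!\iint q_N(x-y)\Theta\,\mu_N^2\,ds\to
\int_0^{t\wedge\tau}\!\!\iint q(x-y)\Theta\,\nu^2\,ds .
\end{equation}
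Indeed, by the theorems of Egorov and Lusin there is an open set $A$ of arbitrarily small measure
such that, on $[-K,K]\setminus A$, the $q_N$ converge uniformly and $q$ agrees with a continuous
function having the same bound. The set $\{x-y\in A\}$ is controlled by Lemma \ref{lem:occ}, and
$\{|x-y|>K\}$ has mass at most $4L/K^2$. This proves \eqref{eq:pass}. Similarly
$\int_0^{t\wedge\tau_N}\langle q_N,\mu_N\rangle ds\to\int_0^{t\wedge\tau}\langle q,\nu\rangle ds$.

Applying these two facts to truncations and using monotone convergence, we see that $\nu$
satisfies \eqref{eq:integr} on $[0,\tau]$. We also see that the bound
\begin{equation}\label{eq:small}
\E\int_0^{\tau_N}\!\!\iint_{|x-y|\le\delta}|x-y|f_N(|x-y|)\,\mu_N^2\,dt
\le C\Big(\theta+\frac1\theta\int_0^\delta w_0\Big),
\end{equation}
given by Lemma \ref{lem:near} and Proposition \ref{prop:apriori}, holds for $(f,\nu,\tau)$ as well.

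Now let $\phi\in C_c^2$, and let $f_N^K$ be $f_N$ truncated at the levels $\pm K$. Apply
\eqref{eq:pass} with
\[
q_N(s)=\frac{s\,(f_N^K+h_N)(s)}{1+|s|},\qquad
\Theta=(1+|x-y|)\frac{\phi'(x)-\phi'(y)}{x-y}.
\]
The remainder $f_N-f_N^K$ is supported in $[-\delta_K,\delta_K]$, where $\delta_K\to0$ as
$K\to\infty$, uniformly in $N$. Its contribution is therefore negligible by \eqref{eq:small}. The term
with $b_N$ converges by the one-particle version of \eqref{eq:pass}, and the term with $p$ by
convergence in $\Pt$. The martingale tends to $0$. Hence \eqref{eq:weak} holds almost surely for a
countable dense set of $\phi$ and $t$, and so for all of them.
\end{proof}

\begin{prop}\label{prop:local}
Let $J=[0,T_0]$ or $J=[0,T_0[$ be non-empty. Let $\mu_t$ be a weak solution on each compact
subinterval of $J$, with $\sup_JM(\mu_t)<\infty$ and $\sup_J\m_{2r}(\mu_t)<m_*$ for some $r\in]0,1]$.
Then
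\[
\sup_{t\in J}W_2(\mu_N(t),\mu_t)\to0\quad\text{in probability}
\]
for every admissible system with $\mu_N(0)\to\mu_0$. Moreover, $\mu_t$ extends to a weak solution
on some $[0,T_1]$, $T_1>T_0$, whose atoms have mass less than $m_*$.
\end{prop}

\begin{proof}
Choose $T>T_0$, $L>\sup_JM(\mu_t)$ and $m\in]\sup_J\m_{2r}(\mu_t),m_*[$. Let $(\nu,\tau)$ be a
limit point. By Corollary \ref{cor:unique}, $\nu=\mu$ on $[0,\tau]\cap J$. If $\tau\le T_0$, then
$\nu_\tau$ lies in the closure of $\{\mu_t\}_{t\in J}$ in $\Pt$. So $\m(\nu_\tau)<m$ and
$M(\nu_\tau)<L$, contradicting Proposition \ref{prop:tight}. Hence $\tau>T_0$ almost surely, which
gives the convergence. Admissible systems with independent initial positions exist, and almost any
realization of $\nu$ provides the extension.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
Let $T^*$ be the supremum of all $T$ for which there is a weak solution on $[0,T]$, emanating from
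$\mu_0$, whose atoms have mass less than $m_*$. Proposition \ref{prop:local} with $J=\{0\}$ shows that
$T^*>0$. By Corollary \ref{cor:unique} and Proposition \ref{prop:local}, it only remains to show that
$T^*=\infty$. This is where (S) is used. We shall bound the entropy of $\mu_t$ by means of an auxiliary
particle system.

Take $\beta_N=\beta$, and let $V_N$ be $V_0$ plus a mollification of $V_1$. Choose Lipschitz functions
$f_N,h_N$ as in Definition \ref{def:adm}, within $2^{-N}$ in $L^1$ of $f1_{|r|>1/N}$ and
$h1_{1/N<|r|<N}$. Let $w_N$ be the potential of $F_N$ with $w_N(1)=w(1)$. On $]0,1]$ it differs by a
bounded amount from $w(\max(r,1/N))$. Hence, for $r\neq0$ and with $w_0=0$ beyond $1$,
\begin{equation}\label{eq:wN}
\chi_0\log|r|-C(1+r^2)\le w_N(r)\le w_0(|r|)+\chi\big|\log|r|\big|+C(1+r^2).
\end{equation}
The energy
\begin{equation}\label{eq:EN}
E_N(x)=\frac1{N-1}\sum_{i<j}w_N(x_i-x_j)+\sum_iV_N(x_i)
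\end{equation}
is finite and semiconvex on $\R^N$. So the law $\rho_t$ of the system is the Wasserstein gradient flow
of $\mathcal F(\rho)=\beta^{-1}H(\rho)+\int E_N\rho$, see \cite[Section 11.2]{AGS} and \cite{ASZ}. The
energy identity for this flow gives
\begin{equation}\label{eq:ede}
W_2^2(\rho_t,\rho_0)\le t\big(\mathcal F(\rho_0)-\mathcal F(\rho_t)\big).
\end{equation}

To bound $\mathcal F$ from below we use Mehta's integral \cite{FW}: for $\gamma>-1/N$,
\[
\int_{\R^N}\prod_{i<j}|x_i-x_j|^{2\gamma}e^{-|x|^2/2}dx=(2\pi)^{N/2}\prod_{j=1}^N\frac{\Gamma(1+j\gamma)}{\Gamma(1+\gamma)} .
\]
Fix $a\in]\beta\chi_0/2,1[$ and take $\gamma=-\beta\chi_0/(2a(N-1))$. For large $N$ the integral is at
most $C^N$. Write $H=aH+(1-a)H$, and apply the Gibbs variational inequality to the first part. With
$\bar M(\rho)=N^{-1}\int|x|^2\rho$, it follows from \eqref{eq:wN} and (V) that
\begin{equation}\label{eq:lower}
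\frac{\mathcal F(\rho)}N\ge\frac{1-a}\beta\,\frac{H(\rho)}N-C\big(1+\bar M(\rho)\big)
\ge-C_2\big(1+\bar M(\rho)\big).
\end{equation}
The constant $C_2>0$ depends only on $w$, $V$ and $\beta$.

Suppose that $T^*<\infty$. By Proposition \ref{prop:reg} and \eqref{eq:integr}, we can choose
$t_0<T^*$ with $T^*-t_0\le1/(4C_2)$, $\mu_{t_0}\in L^2(\R)$ and
$\langle|x||b|,\mu_{t_0}\rangle<\infty$. Start the auxiliary system from
$\rho_0=\mu_{t_0}^{\otimes N}$. We have $V\le C(1+x^2+|x||b|)$, and $w_0$ and $\log$ are integrable
near $0$. So \eqref{eq:wN} gives $\mathcal F(\rho_0)\le CN$. For $t<T^*-t_0$, the bounds
\eqref{eq:ede} and \eqref{eq:lower} yield
\[
\bar M(\rho_t)\le2\bar M(\rho_0)+2t\big(C+C_2+C_2\bar M(\rho_t)\big).
\]
Hence $\bar M(\rho_t)\le C$. Since $\mathcal F(\rho_t)\le\mathcal F(\rho_0)$, we then get
$H(\rho_t)\le CN$ from \eqref{eq:lower}. By superadditivity, the one-particle marginal of $\rho_t$ has
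entropy at most $C$. This marginal converges weakly to $\mu_{t_0+t}$, by Proposition \ref{prop:local}.
Lower semicontinuity gives
\[
\sup_{t_0\le t<T^*}\big(M(\mu_t)+H(\mu_t)\big)<\infty,\qquad \sup_{t_0\le t<T^*}M(\mu_t)<\infty .
\]
These measures therefore have uniformly integrable densities. Thus Proposition \ref{prop:local} applies
with $J=[0,T^*[$ and extends the solution beyond $T^*$. This contradiction concludes the proof. \qed

\section{Applications to power laws}\label{sec:appl}

In \cite[Theorem 1.2]{BO} the amplitude of a power-law force is assumed to be $C^2$, and attractive
forces have to be bounded near the origin. At positive temperature on the line, neither is needed.

\begin{cor}
Let $\beta<\infty$, let $V$ satisfy {\rm(V)}, and let $F(x)=a(|x|)\sgn(x)|x|^{-\alpha}$, where $a$ is a
bounded Borel function. The conclusions of Theorem \ref{thm:main} hold in each of the following cases.
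\begin{enumerate}
\item $0\le\alpha<1$, with $a$ and $\mu_0\in\Pt$ arbitrary.
\item $1\le\alpha<2$ and $a(r)=a_0+o(r^{\alpha-1})$ as $r\to0$, where $a_0\ge0$, with $\mu_0\in\Pt$
arbitrary.
\item $\alpha=1$ and $\inf a>-2/\beta$, with $\mu_0\in\Pt$ non-atomic.
\end{enumerate}
\end{cor}

\begin{proof}
In case (2) take $f(r)=a_0r^{-\alpha}$ on $]0,1]$, and otherwise take $f=0$. In cases (1) and (2),
assumption (W) holds for every $\chi>0$, and hence (S) holds too. In case (3) we may take
$\chi=\sup|a|$ and $\chi_0=\max(0,-\inf a)$.
\end{proof}

For $a\equiv-\chi$, case (3) is the logarithmic Keller--Segel model on the line, in its whole
subcritical range $\beta\chi<2$ (compare \cite{CPS}).

\section{Counterexamples}\label{sec:counter}

\subsection{Setup}
Given $\chi_k>0$ and a sequence $\eps_k\to0$ with $\sqrt{\eps_{k+1}}<\eps_k<1$, set
\[
w=\sum_{k\ge3}w_k,\qquad
w_k(r)=\chi_k\operatorname{dist}\big(\log|r|,\ \R\setminus[\log\eps_k,\tfrac12\log\eps_k]\big).
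\]
The supports of the $w_k$ are disjoint, $|rw_k'|\le\chi_k$, and $\|w_k\|_1\to0$ as $\eps_k\to0$ for fixed
$\chi_k$. With $\delta_k=\eps_k^{3/4}$ we have $w_k(r)=\chi_k\log(|r|/\eps_k)$ for
$\eps_k\le|r|\le\delta_k$. The numbers $\eps_k$ are chosen inductively, each small enough for the
conditions imposed below.

The system is defined with the cut-off potential $\sum_{l\le j}w_l$, where $j=j(N)\ge N$ is arbitrary.
All the estimates are uniform in $j$. Let $E\ge0$ be the corresponding energy \eqref{eq:EN}. The process
is reversible with respect to the finite measure $\nu=e^{-\beta E}dx$.

\subsection{Trapping of clusters}
Fix $k$ and $a\in]0,1]$, and write $\eps=\eps_k$ and $\delta=\delta_k$. Let $N=nn'\ge k$, and divide the
particles into $n'$ groups of size $n\ge2$. Assume that
\begin{equation}\label{eq:cond}
\eps\le a/3,\qquad\sum_{l>k}\|w_l\|_1\le a^2\eps,\qquad\text{and}\qquad\|w\|_1\le a^3\ \text{ if }n'>1 .
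\end{equation}
Let $S$ be the set of configurations in which, in each group, the first particle is at a point
$y\in[0,a]$ and the others are in $[y,y+\eps]$. Then $|S|=a^{n'}\eps^{N-n'}$. Under the uniform measure on
$S$, a difference $x_i-x_{i'}$ within a group lies in $[-\eps,\eps]$ and has density at most $1/\eps$. A
difference between two groups has density at most $1/a$. By \eqref{eq:cond}, the mean of $E$ over $S$ is
at most $2a^2N$.

We start the system from the uniform measure on $S\cap\{E\le4a^2N\}$, a set of measure at least $|S|/2$.
The density of this initial law with respect to $\nu$ is at most
\begin{equation}\label{eq:K}
K=2e^{4\beta a^2N}a^{-n'}\eps^{n'-N},
\end{equation}
and the same bound holds at all later times. Let $d(x)$ be the largest diameter of a group.

\begin{lem}\label{lem:trap}
If $s:=\beta\chi_kn/(2(N-1))\ge8$ and $2\eps<\delta$, then
$\PP(d(x(t))>\delta)^2\le Ct\eps^{1/4}$, where $C$ depends only on $N,a,\beta,\chi_k$.
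\end{lem}

\begin{proof}
Let $g_1,\dots,g_{n-1}$ be the gaps between consecutive particles of a group. If $q$ of the gaps exceed
$v$, then each particle of the group is at distance more than $v$ from at least $q$ others. Integrating
this against $dv/v$ over $v>\eps$ gives
\[
\sum_{\text{pairs in the group}}\log_+\frac{|x_i-x_{i'}|}\eps\ge\frac n2\sum_l\log_+\frac{g_l}\eps .
\]
On $\{d\le\delta\}$ we therefore have $e^{-\beta E}\le e^{-\beta|x|^2/2}\prod\min(1,(\eps/g)^s)$, where the
product is over the $N-n'$ gaps of all the groups. If $d\ge\delta/2$, then one gap is at least
$\delta/(2n)$. Hence
\[
\nu(\{\delta/2\le d\le\delta\})\le C\eps^{N-n'}(\eps/\delta)^{s-1}.
\]
Let $u=\min(1,(2-2d/\delta)_+)$. It equals $1$ on $S$ and vanishes on $\{d\geq\delta\}$. Let $P_t$ be the
transition semigroup. By the Cauchy--Schwarz inequality and the spectral theorem,
\begin{align*}
\PP(d(x(t))>\delta)^2&\le\big(\E[u(x(0))-u(x(t))]\big)^2\le K\|u-P_tu\|_{L^2(\nu)}^2\\
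&\le\frac{Kt}\beta\int|\nabla u|^2d\nu\le Ct\,\delta^{-2}(\eps/\delta)^{s-1}=Ct\,\eps^{(s-7)/4}.\qedhere
\end{align*}
\end{proof}

\subsection{The proof of Theorem \ref{thm:sharp}}

\emph{Part (2).} Take $\chi_k=16/\beta$. For $N=k$ use the above construction with a single group and
$a=1/k$. Then $s\ge8$, and we choose $\eps_k$ so that $\PP(d(x(t))>\delta_k)^2\le t/k$. The centre of mass
solves $d\bar x=-\bar x\,dt+\sqrt{2/(\beta N)}\,dB$ and starts in $[0,2/N]$, so it tends to $0$. Thus
$\mu_N(t)\to\delta_0$ for every $t$. For the constant curve $\delta_0$, the right-hand side of
\eqref{eq:weak} equals $\phi''(0)/\beta$, so this curve is not a weak solution.

\emph{Part (1).} Fix $a\in]0,1]$ with $20a^2\le1/(4\beta)$, and take $\chi_k=2k^3/\beta$. Require that
$\chi(r)\ge\chi_k$ on $]0,\sqrt{\eps_k}]$, which gives $|w'(r)|\le\chi(r)/r$.

For $N=k^2$, $k\ge3$, use the above construction with $n=n'=k$. The law of large numbers survives
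conditioning on an event of probability at least $1/2$. So $\mu_N(0)$ tends to the uniform measure on
$[0,a]$. We have $s\ge8$, and we choose $\eps_k$ so that $\PP(d(x(1))>\delta_k)\le1/k$.

On $\{d\le\delta\}$, keep in each group only the interaction of the two extreme particles. Since
$\beta\chi_k/(N-1)\ge2n$, a group of diameter $v$ has weight at most $\min(1,(\eps/v)^{2n})$. If the first
particle of a group is fixed, the set where the diameter is at most $v$ has volume $nv^{n-1}$. Therefore
\[
\int_{\{d\le\delta\}}e^{\beta|x|^2/4}\,d\nu\le(Cn\eps^{n-1})^{n'},
\]
where $C$ depends only on $\beta$. By \eqref{eq:K},
\[
\PP\big(d(x(1))\le\delta,\ M(\mu_N(1))\ge20a^2\big)\le Ke^{-5\beta a^2N}(Cn\eps^{n-1})^{n'}
=2e^{-\beta a^2k^2}(Ck/a)^k ,
\]
which tends to $0$. So, along the squares, $M(\mu_N(1))\le1/(4\beta)$ with probability tending to $1$.

For all other $N$, take the initial positions independent and uniform on $[0,a]$. Their mean energy is at
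most $a^2N$. The entropy relative to $\nu$ is non-increasing in time, and $w\ge0$. Hence the entropy of the
law at time $t$, relative to the Gaussian measure proportional to $e^{-\beta|x|^2/2}dx$, is at most $CN$,
where $C$ depends only on $a$ and $\beta$. By superadditivity, the two-particle marginal has bounded
relative entropy. The entropy inequality then gives
\[
\PP(|x_1-x_2|\le\sqrt{\eps_k})\le C'/\log(1/\eps_k),
\]
with $C'$ depending only on $a$ and $\beta$. Choose the $\eps_k$ so that
$C'\sum_k\chi_k/\log(1/\eps_k)\le1/(10\beta)$.

Let $D_t$ be the average of $(x_i-x_j)F_N(x_i-x_j)$ over the pairs $i\ne j$. Then $\E|D_t|\le1/(10\beta)$.
The drift of $M(\mu_N)$ is $2/\beta-2M(\mu_N)+D_t$, and its martingale part has variance $O(1/N)$. Hence
\[
M(\mu_N(1))\ge\frac{1-e^{-2}}\beta-\int_0^1|D_t|\,dt-o(1),
\]
where $o(1)\to0$ in probability. By Markov's inequality, the integral exceeds $1/(4\beta)$ with probability
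at most $2/5$. So $M(\mu_N(1))\ge1/(2\beta)$ with probability at least $1/2$, for all large $N$ that are not
squares. Thus $M(\mu_N(1))$ does not converge in law, and neither does $\mu_N(1)$ in $\Pt$. \qed

\begin{rem}
The clustered initial data in part (1) are correlated, as is permitted in Theorem \ref{thm:main} and in the
general convergence theorems of \cite{BO}. We do not know whether the borderline is the same for independent
initial positions.
\end{rem}

\end{document}
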